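\documentclass[12pt,draftclsnofoot,onecolumn,journal,letterpaper]{IEEEtran}
\usepackage{cite,bm,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_n}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title{Polarization Holds for All Bernoulli Processes but Not All Kolmogorov Processes: Polar Coding and Secrecy over Fading Channels with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks how much memory Ar{\i}kan's transform tolerates, and applies the answer to fading wiretap channels in which no terminal has instantaneous channel state information (CSI). For every stationary process, the synthetic channels are shown to become erasure channels. Their erasure probabilities polarize whenever the process is a stationary function of an i.i.d.\ or $\alpha$-mixing process. This covers Rayleigh fading with an arbitrary Doppler spectral density, which the existing theory for $\psi$-mixing processes does not. The result is sharp in the classical ergodic hierarchy: there is a Kolmogorov erasure channel whose synthetic channels nearly all stay close to the original one. Next, polar codes with $O(N\log N)$ decoding are shown to achieve the symmetric information rate under a weak decoupling condition, and, with one interleaver between two layers of the transform, under any totally ergodic fading. Finally, these codes are shown to achieve the secrecy capacity of every finite-alphabet wiretap channel with totally ergodic fading, degraded or not.
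\end{abstract}

\begin{IEEEkeywords}
Channels with Memory, Ergodic Theory, Noncoherent Fading, Polarization, Secrecy Capacity.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Background}

The secrecy capacity of a memoryless wiretap channel was found by random coding \cite{Wyner,CK}, and polar codes \cite{Arikan} later made it attainable at low complexity \cite{MV}. Si, Koyluoglu, and Vishwanath \cite{SKV} carried this program to block fading channels whose state is unknown to the transmitter. Their scheme is hierarchical. An inner polar transform acts on each fading block and makes the fading appear as erasures, and an outer polar code corrects these erasures across blocks.

The model in \cite{SKV} allows any stationary ergodic sequence of states, while the outer code is analyzed on a memoryless erasure channel. The difference matters, because physical fading is correlated in time. In addition, it is not constant over blocks, and the receivers are not told its value. Behind all of these issues lies a basic question about polar codes: \emph{which stationary processes does Ar{\i}kan's transform polarize?}

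The best general answer known to us is due to \c{S}a\c{s}o\u{g}lu and Tal \cite{ST}. They prove polarization for $\psi$-mixing processes, for which
\begin{equation}
\Pr\{E\cap E'\}\le\psi_k\Pr\{E\}\Pr\{E'\}\label{eq:psi}
\end{equation}
whenever the events $E$ and $E'$ are separated by $k$ time steps, with $\psi_0<\infty$ and $\psi_k\to1$. They also give a periodic process that does not polarize. Much lies between these two results. In particular, two correlated Gaussian variables violate \eqref{eq:psi} for every finite constant, so even Gauss--Markov fading is excluded.

\subsection{Contributions}

Our results are the following.

\begin{itemize}
\item For \emph{every} stationary process, the synthetic channels become erasure channels (Theorem~\ref{thm:erasure}). The conversion of fading into erasures used in \cite{SKV} is therefore a general property of the transform.

\item Polarization holds for every factor of an $\alpha$-mixing process, with no condition on the rate of mixing (Theorem~\ref{thm:polar}). This class contains the processes of \cite{ST} and all Bernoulli processes. It includes Gaussian fading with any Doppler spectral density, such as that of Jakes, with or without receiver CSI.

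\item Polarization can fail almost completely for a Kolmogorov process (Theorem~\ref{thm:K}). Consequently, in the hierarchy
\[
\text{ergodic}\supset\text{weakly mixing}\supset\text{mixing}\supset\text{Kolmogorov}\supset\text{Bernoulli},
\]
the last class is the only one that guarantees polarization.

\item Polar codes achieve the symmetric information rate, with vanishing block error and $O(N\log N)$ complexity, under a decoupling condition met by noncoherent BPSK with any bounded Doppler spectral density. With one interleaver, total ergodicity suffices (Theorem~\ref{thm:code}). Polarization alone does not (Theorem~\ref{thm:noblock}).

\item Combined with channel prefixing and chaining, these codes achieve the secrecy capacity of every finite-alphabet wiretap channel with totally ergodic fading (Theorem~\ref{thm:secrecy}).
\end{itemize}

We do not claim that the hypothesis of Theorem~\ref{thm:polar} is necessary for an individual process. Secrecy is understood in the weak sense, as in \cite{SKV}, and the capacity expression is multi-letter. The frozen values and the interleaver are chosen by averaging.

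\subsection{Related Work}

Polarization with memory was first studied in \cite{Sasoglu}. The entropy supermartingale that we use, and the observation that its drift vanishes, come from \cite{Sasoglu,ST}. For finite-state models, trellis decoding is developed in \cite{Wang}, and fast polarization in \cite{ShuvalTal}. A different polar-based construction with polynomial gap to capacity for hidden Markov noise is given in \cite{GNS}, and Reed--Muller codes on finite-state channels are treated in \cite{PKCR}. The error bounds in \cite{ST,ShuvalTal} are much stronger than ours, under much stronger assumptions. Wiretap channels with memory are studied by random coding in \cite{BL}.

Several of our tools are borrowed. Approximation of processes in Hamming distance is standard in ergodic theory and information theory \cite{GrayOrnstein}. The use of many widely separated scales in our counterexample is reminiscent of Feldman's construction \cite{Feldman}. Our decoder resembles recursive decoders for Reed--Muller codes \cite{Dumer}, and its analysis uses sparse error sets in the manner of G\'acs \cite{Gacs}. Chaining for wiretap codes is from \cite{SV,GB,WU}, and the security argument through Fano's inequality is the one used in \cite{MV,SKV}.

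\subsection{Organization}

Section~\ref{sec:intro} fixes notation. Section~\ref{sec:polar} proves the positive and negative results on polarization. Section~\ref{sec:coding} constructs the codes and treats the wiretap channel. Section~\ref{sec:conclusion} closes with open questions.

\section{Introduction to Polar Coding with Memory}
\label{sec:intro}

Logarithms are to base two, and $h_2$ is the binary entropy function. Let $(X_t,Y_t)_{t\in\mathbb Z}$ be stationary, with $X_t\in\{0,1\}$ and $Y_t$ in a standard Borel space. The time shift is denoted by $T$. For $N=2^n$, let $U=X_{1:N}\bm G_N$, where $\bm G_N$ is Ar{\i}kan's matrix \cite{Arikan}. We index the entries of $U$ by the words $s\in\{-,+\}^n$ in lexicographic order, with $-$ before $+$. Let a prime denote a quantity computed from the times $N+1,\dots,2N$. Then the transform of length $2N$ is
\begin{equation}
U_{s-}=U_s\oplus U'_s,\qquad U_{s+}=U'_s.\label{eq:rec}
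\end{equation}

The successive cancellation (SC) decoder estimates $U_s$ from $Q_s=(U_{<s},Y_{1:N})$. Define
\[
H_s=H(U_s|Q_s),\qquad b_s=\E[(-1)^{U_s}|Q_s],\qquad a_s=b_s^2.
\]
Thus $H_s=\E g(b_s)$, where
\begin{equation}
g(x)=h_2\Big(\frac{1-x}2\Big)=1-\frac1{\ln2}\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)},\qquad 1-x^2\le g(x)\le\sqrt{1-x^2}.\label{eq:g}
\end{equation}
For a family indexed by words of length $n$, write $\av{f_s}=2^{-n}\sum_sf_s$ and $\|f\|_n=\av{\E f_s^2}^{1/2}$. By the chain rule and subadditivity,
\[
\bar H_n\triangleq\av{H_s}=\frac1NH(X_{1:N}|Y_{1:N})\ \downarrow\ \bar H\triangleq\inf_k\frac1kH(X_{1:k}|Y_{1:k}).
\]
The process \emph{polarizes} if $\av{H_s(1-H_s)}\to0$. In that case, for each $\theta\in(0,1)$, the fraction of words with $H_s\le\theta$ tends to $1-\bar H$. When $X$ is i.i.d.\ uniform, $1-\bar H$ is the symmetric information rate.

\begin{remark}\label{rem:vector}
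Each time step may also carry $m$ bits, where $m$ is a power of two. The bits are then listed consecutively, a block of $N\ge m$ bits occupies $N/m$ steps, and $\bar H$ is measured per bit. The proofs of Theorems~\ref{thm:erasure}, \ref{thm:polar}, and \ref{thm:code} shift only by whole blocks, so they apply to this setting when started at level $\log m$.
\end{remark}

\section{Polarization for the Stationary Fading Case}
\label{sec:polar}

\subsection{Problem setup}

A \emph{factor} of a stationary process $S$ is a process $(\phi(T^tS))_t$, where $\phi$ is any measurable function of the whole path. A \emph{Bernoulli process} is a factor of an i.i.d.\ process. The process $S$ is \emph{$\alpha$-mixing} if
\[
\alpha_S(L)=\sup\big|\Pr\{E\cap E'\}-\Pr\{E\}\Pr\{E'\}\big|\to0\quad\text{as }L\to\infty,
\]
where $E$ depends on times $t\le0$ and $E'$ on times $t\ge L$. If $f$ and $f'$ take values in $[0,1]$ and depend on these two sets of times, then integrating over their level sets gives
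\begin{equation}
|\Cov(f,f')|\le\alpha_S(L).\label{eq:cov}
\end{equation}
A finite-valued process is \emph{Kolmogorov} if its tail $\bigcap_k\sigma(S_t:t\le-k)$ is trivial. A process is \emph{totally ergodic} if every power $T^k$, $k\ge1$, is ergodic. Bernoulli, $\alpha$-mixing, and Kolmogorov processes are all totally ergodic.

A fading channel has a stationary state process $S$, independent of the input. Given inputs and states, the outputs are independent with laws $\mathcal W(\cdot|X_t,S_t)$. Receiver CSI, if there is any, is part of $Y_t$. With i.i.d.\ inputs, $(X_t,Y_t)$ is a function of $(S_t,\Theta_t)$ for an i.i.d.\ process $\Theta$ independent of $S$. Adjoining $\Theta$ preserves total ergodicity. It also preserves $\alpha_S(L)$ for $L\ge1$, by conditioning on $S$ and using \eqref{eq:cov}.

A stationary Gaussian process with a spectral density is, apart from its mean, a square-summable filter applied to white Gaussian noise. Such fading is therefore Bernoulli, even when it is bandlimited and hence perfectly predictable from its past.

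\subsection{Intuition behind the results}

The entropies $H_s$ converge along a random word, so late steps of the transform have almost no effect. A step has no effect only when the two bits being combined are both known or both completely unknown. Hence each synthetic channel becomes an erasure channel, and adjacent blocks erase together. Erasures that agree across adjacent blocks also agree across a gap of one block. Under $\alpha$-mixing, this makes them deterministic.

Linearity extends the conclusion to factors. A sparse perturbation changes most entries of $U$, but it has a short description, and so it changes few of the entropies $H_s$.

A trivial tail is not enough, because it allows the coherence time itself to be random. If the coherence time is spread over very many scales, then at any given level of the transform adjacent blocks almost always behave alike, and no level makes progress.

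\subsection{The scenario of an arbitrary stationary process}

\begin{theorem}\label{thm:erasure}
For every stationary process $(X,Y)$, as $n\to\infty$,
\[
\av{\E[a_s(1-a_s)]}\to0\qquad\text{and}\qquad\|a-a\circ T^N\|_n\to0.
\]
\end{theorem}

The first limit says that, for most words and most observations, the decoder either is nearly certain of $U_s$ or knows nearly nothing about it.

\begin{proof}
By \eqref{eq:rec}, $Q_{s-}$ is equivalent to $(Q_s,Q_s')$. Therefore
\[
\Delta_s\triangleq2H_s-H_{s-}-H_{s+}
=\E\,D\big(P_{U_sU_s'|Q_sQ_s'}\,\big\|\,P_{U_s|Q_s}\times P_{U_s'|Q_s'}\big)\ge0,
\]
and $\av{\Delta_s}=2(\bar H_n-\bar H_{n+1})\to0$. Pinsker's inequality gives $\E(b_{s-}-b_sb_s')^2\le2\Delta_s$. Since $g$ is bounded and uniformly continuous,
\[
\av{|H_{s-}-\E g(b_sb_s')|}\to0.
\]
Along a uniformly random infinite word, $H_s$ is a bounded supermartingale. It converges in $L^1$, and hence $\av{|H_{s-}-H_s|}\to0$. Using $H_s=\E g(b_s)=\E g(b_s')$, we obtain
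\[
\av{\E[2g(b_sb_s')-g(b_s)-g(b_s')]}\to0.
\]
Expand the expression in square brackets by \eqref{eq:g}. Every term of the series is nonnegative, and the first one is $1/(2\ln2)$ times
\[
a_s+a_s'-2a_sa_s'=a_s(1-a_s)+a_s'(1-a_s')+(a_s-a_s')^2.
\]
As $a_s'=a_s\circ T^N$, both claims follow.
\end{proof}

\subsection{The scenario of Bernoulli and $\alpha$-mixing fading}

In the next lemma, a tilde marks quantities computed from $(\tilde X,\tilde Y)$.

\begin{lemma}\label{lem:stable}
(i) Let $(X,Y)_{1:N}$ and $(\tilde X,\tilde Y)_{1:N}$ be jointly distributed, with outputs in a finite set $\mathcal Y$. Suppose that the expected fraction of times at which they differ is at most $\epsilon\le1/2$. With $\eta=h_2(\epsilon)+\epsilon\log(2|\mathcal Y|)$,
\[
\av{|H_s-\tilde H_s|}\le2\eta,\qquad\|a-\tilde a\|_n\le6\sqrt\eta.
\]
(ii) For every stationary $(X,Y)$ and $\eta>0$, there is a finite-valued quantizer $q$ with the following property. For all large $n$, the process $(\tilde X_t,\tilde Y_t)=(X_t,q(Y_t))$ satisfies $\langle\tilde H_s\rangle_n\le\bar H+\eta$ and $\|a-\tilde a\|_n\le3\sqrt\eta$.
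\end{lemma}

\begin{proof}
Suppose that side information $D$ with $I(X_{1:N};D|Y_{1:N})\le N\eta$ is added to every $Q_s$, and mark the resulting quantities by a superscript $D$. The chain rule gives $\av{I(U_s;D|Q_s)}\le\eta$. Pinsker's inequality gives $\E(b_s-b_s^D)^2\le2I(U_s;D|Q_s)$. Hence
\begin{equation}
\av{|H_s-H_s^D|}\le\eta,\qquad\|a-a^D\|_n\le2\sqrt{2\eta}\le3\sqrt\eta.\label{eq:side}
\end{equation}

(i) Identify $\mathcal Y$ with a cyclic group, and let $D=(X_t\oplus\tilde X_t,\,Y_t-\tilde Y_t)_{t\le N}$. Then $H(D)\le N\eta$. By linearity, $U\oplus\tilde U$ is a function of $D$. Thus $(Q_s,D)$ and $(\tilde Q_s,D)$ are equivalent, $H_s^D=\tilde H_s^D$, and $a_s^D=\tilde a_s^D$. Apply \eqref{eq:side} to both processes.

(ii) Choose $n_1$ with $\bar H_{n_1}\le\bar H+\eta/2$. By martingale convergence along a refining sequence of finite partitions that generates the Borel sets, some $q$ gives $\langle\tilde H_s\rangle_{n_1}\le\bar H+\eta$. This bound persists for $n\ge n_1$. For such $n$ we have $I(X_{1:N};Y_{1:N}|\tilde Y_{1:N})\le N\eta$, so \eqref{eq:side} applies to the quantized process with $D=Y_{1:N}$.
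\end{proof}

\begin{theorem}\label{thm:polar}
Every factor $(X,Y)$ of an $\alpha$-mixing process polarizes. In particular, every Bernoulli process polarizes.
\end{theorem}

\begin{proof}
Let $S$ be the $\alpha$-mixing process, and fix $\gamma>0$. Quantize $Y$ by Lemma~\ref{lem:stable}(ii). The finite-valued variable $(X_0,q(Y_0))$ agrees, with probability as close to one as we wish, with a function of a finite window $S_{-w:w}$. Sliding this function along $S$ defines $(\tilde X,\tilde Y)$. By the two parts of Lemma~\ref{lem:stable}, we can arrange that $\|a-\tilde a\|_n\le\gamma$ for all large $n$.

Stationarity and Theorem~\ref{thm:erasure} give
\[
\|\tilde a-\tilde a\circ T^{2N}\|_n\le2\gamma+2\|a-a\circ T^N\|_n=2\gamma+o(1).
\]
The variables $\tilde a_s$ and $\tilde a_s\circ T^{2N}$ depend on stretches of $S$ at distance at least $N-2w$. By \eqref{eq:cov},
\[
\av{\Var\tilde a_s}\le\tfrac12\|\tilde a-\tilde a\circ T^{2N}\|_n^2+\alpha_S(N-2w)\le2\gamma^2+o(1).
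\]
Thus $\limsup\av{\Var a_s}^{1/2}\le(1+\sqrt2)\gamma$. As $\gamma$ is arbitrary, $\av{\Var a_s}\to0$.

Put $\bar a_s=\E a_s$. Then $\bar a_s(1-\bar a_s)=\E[a_s(1-a_s)]+\Var a_s$, whose average tends to zero by Theorem~\ref{thm:erasure}. Finally, \eqref{eq:g} and Jensen's inequality give $1-\bar a_s\le H_s\le\sqrt{1-\bar a_s}$. Hence $H_s(1-H_s)\le\sqrt{\bar a_s(1-\bar a_s)}$, which completes the proof.
\end{proof}

Lemma~\ref{lem:stable} also transfers the known speed of memoryless polarization.

\begin{corollary}
Let $(X,Y)$ be a finite-valued factor of an i.i.d.\ process $S$. Suppose that $(X_0,Y_0)$ agrees with a function of $S_{-w:w}$ except with probability $O(w^{-\tau})$, where $0<\tau<1$. Then $\av{H_s(1-H_s)}=O(N^{-c})$ for some $c=c(\tau)>0$.
\end{corollary}

\begin{proof}
Cut time into segments of length $N_1=2^{\lfloor n/2\rfloor}$. Recompute each segment of $(X,Y)$ after replacing $S$ outside that segment by a fresh independent copy. The new segments are i.i.d., and the expected fraction of changed symbols is $O(N_1^{-\tau})$.

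For each word $u$ of length $\log N_1$, the remaining levels act on i.i.d.\ copies of $(U_u,Q_u)$. Their entropies are those of the symmetric channel $x\mapsto(x\oplus U_u,Q_u)$. By \cite{GX}, there is an absolute constant $\lambda<1$ such that, for any symmetric channel, the Bhattacharyya parameter after $k$ random steps satisfies $\E\sqrt{Z(1-Z)}\le\lambda^k$. Since $Z^2\le H\le Z$, we have $H(1-H)\le\sqrt{Z(1-Z)}$. Lemma~\ref{lem:stable}(i) now gives $\av{H_s(1-H_s)}\le\lambda^{n/2}+O(N_1^{-\tau}\log N_1)$.
\end{proof}

\subsection{The scenario of Kolmogorov fading}

Consider on--off fading. The input is i.i.d.\ uniform, and symbols are erased according to an independent stationary binary process with law $\mu$. Given the erasure pattern, $U_s$ is either determined by $Q_s$ or uniform. The indicator $e_s$ of the second alternative obeys
\begin{equation}
e_{s-}=e_s\vee e_s',\qquad e_{s+}=e_s\wedge e_s',\label{eq:andor}
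\end{equation}
and $H_s(\mu)=\mu\{e_s=1\}$.

\begin{theorem}\label{thm:K}
For every $p\in(0,1)$ and $\delta>0$, there is a Kolmogorov erasure process $\mu$ with erasure probability $p$ such that
\[
\av{(H_s(\mu)-p)^2}\le\delta^2\qquad\text{for every }n.
\]
The channel has capacity $1-p$, but every polar code of rate above $4\delta^2/p^2$ has SC error probability at least $p/4$.
\end{theorem}

\begin{proof}
\textbf{The limit profile:}

By \eqref{eq:andor}, $H_{s-}+H_{s+}=2H_s$ for any stationary law $\mu$. So $H_s(\mu)$ is a martingale along a uniform infinite word. Let $M(\mu)\in L^2(\{-,+\}^{\mathbb N})$ be its limit. Then $0\le M(\mu)\le1$, and $H_s(\mu)$ is the mean of $M(\mu)$ over the words that begin with $s$.

The map $M$ is affine. If the finite-dimensional marginals of $\nu_j$ converge to those of $\nu$, then $H_s(\nu_j)\to H_s(\nu)$ for each $s$. Hence $M(\nu_j)\to M(\nu)$ \emph{weakly} in $L^2$.

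\textbf{Construction:}

For a stationary law $\nu$, define $\mathcal R_L\nu$ as follows. Cut time into intervals of length $L$, with a uniformly random offset, and fill the intervals with independent stretches of $\nu$. This law is stationary and has the same erasure probability as $\nu$. Its finite-dimensional marginals converge to those of $\nu$ as $L\to\infty$.

Let $\mu_0$ erase all symbols with probability $p$, and none otherwise. Then $M(\mu_0)\equiv p$. Given $\mu_k$, the functions $M(\mathcal R_L\mu_k)$ converge weakly to $M(\mu_k)$. By Mazur's lemma, a weak limit is a norm limit of convex combinations. Since $M$ is affine, some finite mixture $\mu_{k+1}$ of laws $\mathcal R_L\mu_k$, all with $L\ge2^{k+1}$, satisfies
\begin{equation}
\|M(\mu_{k+1})-M(\mu_k)\|_{L^2}\le2^{-k-1}\delta.\label{eq:mazur}
\end{equation}
Let $g_k$ be the largest $L$ in this mixture.

\textbf{Convergence and triviality of the tail:}

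Call a process a $(g,\rho)$-patchwork of $\nu$ if it can be generated in the following way. Time is cut at random into pieces of length at most $g$, each location being a cut with probability at most $\rho$. Given the cuts, the pieces are independent stretches of $\nu$.

A mixture of $(g,\rho)$-patchworks is again one. Applying $\mathcal R_L$ to a $(g,\rho)$-patchwork gives a $(g,\rho+1/L)$-patchwork: its cuts are the new grid together with the cuts of the independent copy inside each grid interval. By induction, $\mu_l$ is a $(g_k,2^{-k})$-patchwork of $\mu_k$ for every $l>k$.

Let $E$ depend on the times $1,\dots,w$, and let $E'$ depend on finitely many times $t\le-g_k$. No piece meets both sets of times, so $E$ and $E'$ are independent given the cuts. The conditional probability of $E$ equals $\mu_k(E)$ unless a cut falls inside its window. Therefore
\begin{equation}
|\mu_l(E\cap E')-\mu_k(E)\mu_l(E')|\le w2^{-k},\qquad l>k.\label{eq:tail}
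\end{equation}
Taking $E'$ to be the whole space shows that the marginals of $\mu_l$ converge. Let $\mu$ be the stationary limit. Then \eqref{eq:tail} holds with $\mu$ in place of $\mu_l$. By approximation, it holds for every event $E'$ determined by the times $t\le-g_k$.

If $E'$ is a tail event, we may let $k\to\infty$ and get $\mu(E\cap E')=\mu(E)\mu(E')$. By stationarity, this is true for every cylinder event $E$. Thus $E'$ is independent of itself, and $\mu$ is Kolmogorov.

\textbf{Failure of polarization:}

By \eqref{eq:mazur}, $\|M(\mu_k)-p\|_{L^2}\le\delta$ for all $k$. The same bound holds for the weak limit $M(\mu)$, and Jensen's inequality gives the claim for every $n$. At most a fraction $4\delta^2/p^2$ of the words have $H_s<p/2$. A code of larger rate has an information bit that is erased with probability at least $p/2$ even when all earlier bits are supplied. The SC decoder then guesses it wrongly half of the time.
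\end{proof}

\begin{remark}
If the block states in \cite{SKV} follow this process, then the outer polar decoder there fails. Stationarity and ergodicity are thus not sufficient for that scheme. Also, for small $\delta$, Theorem~\ref{thm:polar} shows that $\mu$ is not a factor of any $\alpha$-mixing process. This gives a short proof of Ornstein's theorem \cite{Ornstein} that Kolmogorov processes need not be Bernoulli.
\end{remark}

\section{Polar Coding for Fading Channels without Any CSI}
\label{sec:coding}

\subsection{The scenario of a single receiver}

Say that a stationary process \emph{decouples} if there are constants $C<\infty$ and $\gamma\in(0,1]$, and numbers $\delta_L$ with $\delta_L(\log L)^k\to0$ for every $k$, such that
\begin{equation}
\Pr\{E\cap T^{-t}E\}\le C\Pr\{E\}^{1+\gamma}+\delta_L\label{eq:dec}
\end{equation}
whenever $E$ depends on the times $1,\dots,L$ and $t\ge2L$. This holds under \eqref{eq:psi}. It also holds whenever $\alpha(L)$ decays faster than every power of $1/\log L$. The next example need not be $\alpha$-mixing.

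\begin{lemma}\label{lem:gauss}
Let $Y_t=S_t(-1)^{X_t}+W_t$, where $X$ is i.i.d.\ uniform, $S$ is a stationary Gaussian process with bounded spectral density, and $W$ is white Gaussian noise of positive variance. The three processes are independent, and $S,W$ are both real or both circularly symmetric complex. Then $(X,Y)$ decouples.
\end{lemma}

\begin{proof}
The process $\Gamma_t=(-1)^{X_t}Y_t$ is Gaussian and independent of $X$. In real coordinates, the eigenvalues of its covariance matrices lie in a fixed interval $[\lambda_1,\lambda_2]$ with $\lambda_1>0$. Let $\xi$ and $\xi'$ be linear forms of unit variance on disjoint windows. Then $\Var(\xi\pm\xi')\ge2\lambda_1/\lambda_2$, so their correlation is at most $\rho=1-\lambda_1/\lambda_2<1$ in absolute value.

Nelson's inequality \cite{Nelson} states that $\E[ff']\le\|f\|_{1+\rho}\|f'\|_{1+\rho}$ for functions of two jointly Gaussian vectors whose canonical correlations are at most $\rho$. Apply it to $f=\Pr\{E|\Gamma\}$ and its shift. Since $0\le f\le1$, we get $\Pr\{E\cap T^{-t}E\}\le\Pr\{E\}^{2/(1+\rho)}$.
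\end{proof}

\begin{theorem}\label{thm:code}
Let $\epsilon>0$, and consider either of the following cases.
\begin{itemize}
\item[(a)] $(X,Y)$ is a factor of an $\alpha$-mixing process and decouples. The transform is $U=X_{1:N}\bm G_N$.
\item[(b)] $(X,Y)$ is totally ergodic, and $N_1$ is any sufficiently large fixed power of two. Before $\bm G_N$ is applied, the segments of length $N_1$ are reordered by an independent uniform permutation known to the decoder.
\end{itemize}
Then, for all large $N$, there is a set $\mathcal A$ with $|\mathcal A|\ge N(1-\bar H-\epsilon)$ and a decoder that recovers $U$ from $(U_{\mathcal A^c},Y_{1:N})$ in $O(N\log N)$ operations. Its error probability tends to zero.
\end{theorem}

When $X$ is i.i.d.\ uniform, fixing $U_{\mathcal A^c}$ and the permutation by averaging gives channel codes that approach the symmetric information rate. Case (b) is the two-layer transform of \cite{SKV} with the inner blocks shuffled.

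\begin{proof}
We prove the statement with $4\epsilon$ in place of $\epsilon$. First quantize $Y$ by Lemma~\ref{lem:stable}(ii). This preserves the hypotheses and raises $\bar H$ by at most $\epsilon$. Below, $\bar H$ keeps its original value.

\textbf{Information Set:}

Put $k_j=\kappa+\lceil2\log j\rceil$ and $K_j=2^{k_j}$ for $j\ge1$. Choose the integer $\kappa\ge3$ so that $\sum_jk_j^22^{-k_j}\le\epsilon$. Note that $K_j\le K_{j+1}\le4K_j$. A threshold $\theta_0>0$, depending only on $\kappa$ and on $C,\gamma$, is specified below.

In case (a), let the \emph{design law} be the law of $(X,Y)$. In case (b), let it consist of i.i.d.\ segments, each distributed as $(X,Y)_{1:N_1}$. For large $N_1$, its conditional entropy rate is at most $\bar H+2\epsilon$. In both cases the design law polarizes, by Theorem~\ref{thm:polar} and Remark~\ref{rem:vector}. Hence, for all large $L_0=2^{n_0}$, there is a set $\mathcal G\subseteq\{-,+\}^{n_0}$ with $|\mathcal G|\ge L_0(1-\bar H-3\epsilon)$ and the following property. For each $u\in\mathcal G$, the maximum a posteriori rule for $U_u$ given $Q_u$ errs with probability at most $\theta_0$ under the design law. These rules are finite tables that do not depend on $N$.

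Let $L_j=K_jL_{j-1}$, and let $J$ be the largest index with $L_J\le N$. Write each word of length $n$ as $s=u\,w_1\cdots w_J\,w$, where $u$ has length $n_0$ and $w_j$ has length $k_j$. Include $s$ in $\mathcal A$ if $u\in\mathcal G$ and every $w_j$ contains at least three plus signs. The condition on $w_j$ excludes a fraction at most $k_j^22^{-k_j}$ of the words. Thus $|\mathcal A|\ge N(1-\bar H-4\epsilon)$.

\textbf{Decoder:}

The decoder follows the SC schedule. For each intermediate bit $V$ in \eqref{eq:rec}, it computes an estimate $\ell\in[-1,1]$ of $(-1)^V$. At level $n_0$, the estimate is $\pm1$ and is read from the table. At higher levels,
\[
\ell_{s-}=\sgn(\ell_s\ell_s')\min\{|\ell_s|,|\ell_s'|\},\qquad
\ell_{s+}=\tfrac12\big((-1)^{U_{s-}}\ell_s+\ell_s'\big),
\]
where $U_{s-}$ is available from earlier decisions. At the end of each $w_j$, the estimate is rounded to its sign, with ties broken arbitrarily. An information bit is decided by the sign of its final estimate. Each estimate is computed once, so the cost is $O(N\log N)$.

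\textbf{Correctable Patterns:}

To locate the first error, assume that all earlier decisions are correct. Fix $u\in\mathcal G$. Call an aligned block of length $L_0$ \emph{bad} if the table for $u$ errs on it when given the true earlier bits. Call an aligned block of length $L_j$ bad if at least three of its $K_j$ sub-blocks are bad. This definition does not involve $w_1,w_2,\dots$, which will spare us a union bound over all of $\mathcal A$.

Let $d=1-(-1)^V\ell\in[0,2]$ be the deficiency of an estimate. Checking the possible signs gives
\[
d_{s-}\le\max\{d_s,d_s'\}\le d_s+d_s',\qquad d_{s+}=\tfrac12(d_s+d_s').
\]
So the total deficiency in a block does not increase at a minus step, and it halves at a plus step.

We claim that a block of length $L_j$ that is not bad produces the correct rounded estimate, for every prefix $u\,w_1\cdots w_j$ of a word in $\mathcal A$. By induction, at most two of its inputs are wrong, so their total deficiency is at most $4$. Three plus steps reduce it to at most $1/2$, and the sign is correct.

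The frame consists of fewer than $K_{J+1}$ blocks of length $L_J$. Decoding succeeds if none of them is bad for any $u\in\mathcal G$.

\textbf{Reliability in Case (a):}

Let $\beta_j$ be the probability that a block of length $L_j$ is bad. Among three bad sub-blocks, two are not adjacent. By \eqref{eq:dec},
\[
\beta_j\le K_j^2\big(C\beta_{j-1}^{1+\gamma}+\delta_{L_{j-1}}\big).
\]
Put $q=2/\gamma\ge2$. Choose $\theta\in(0,1)$ with $C4^q\theta^\gamma\le1/2$, and set $\theta_0=\theta K_1^{-q}$. Since $K_{j+1}=O(j^2)$ and $\log L_{j-1}\ge j$, we can take $L_0$ so large that $\delta_{L_{j-1}}\le\frac\theta2K_{j+1}^{-q-2}$ for all $j\ge1$. If $\beta_{j-1}\le\theta K_j^{-q}$, then
\[
\beta_j\le C\theta^{1+\gamma}K_j^{-q}+\tfrac\theta2K_{j+1}^{-q}\le\theta K_{j+1}^{-q}.
\]
By induction, this bound holds for all $j$. The error probability is at most $L_0K_{J+1}\beta_J\le L_0/K_{J+1}$, which tends to zero.

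\textbf{Reliability in Case (b):}

Let $\Lambda=\prod_{j\ge1}K_j^{3^{1-j}}<\infty$, and set $\theta_0=1/(4\Lambda)$. Since $T^{N_1}$ is ergodic, the empirical distribution of the segments converges almost surely to their common law. After shuffling, any one or two blocks of length $L_0$ are filled by sampling segments without replacement. Their joint law therefore converges to the design law. By the second moment method, the fraction of bad blocks of length $L_0$ is at most $2\theta_0$ with probability tending to one.

Given their number, these bad blocks form a uniformly random subset, because reordering whole blocks preserves the law of the permutation. On the event above, any $r$ specified blocks are thus all bad with conditional probability at most $(2\theta_0)^r$.

A bad block of length $L_J$ contains a ternary tree of bad blocks with $3^J$ leaves. There are at most $\prod_{j=1}^JK_j^{3\cdot3^{J-j}}\le\Lambda^{3^J}$ such trees. The error probability is therefore at most $o(1)+L_0K_{J+1}2^{-3^J}$, which tends to zero.
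\end{proof}

The decoupling assumption cannot simply be dropped from case (a).

\begin{theorem}\label{thm:noblock}
For every $\delta>0$, there is a Bernoulli erasure process with erasure probability at most $\delta$ on which every sequence of polar codes of rate at least $R>0$ has SC block error probability at least $1/2-o(1)$.
\end{theorem}

\begin{proof}
Independently for each $n\ge n_0$ and each time $t$, do the following with probability $n2^{-n}$. Draw a uniform set $D\subseteq\{1,\dots,n\}$. If $|D|\le0.6n$, erase all the times $t+\sum_{k\in D}c_k2^{k-1}$ with $c_k\in\{-1,0,1\}$. The result is a factor of an i.i.d.\ process. Its erasure probability is at most $\sum_{n\ge n_0}n(3^{0.6}/2)^n$. This is below $\delta$ for large $n_0$, since $3^{0.6}<2$.

Number the times in a frame from $0$ to $N-1$. Suppose that one of them, $t$, draws at scale $n$ the set $D=\{k:s_k=+\}$ of a word $s$ with at most $0.6n$ plus signs. Then every time obtained from $t$ by changing binary digits in $D$ is erased, and \eqref{eq:andor} gives $e_s=1$. For large $n$, the information set contains at least $RN/2$ such words. So, with probability at least $1-e^{-nR/2}$, some information bit is erased and must be guessed.
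\end{proof}

\subsection{The scenario of a wiretap channel}

Let the fading channel have law $\mathcal W(y,z|x,s)$, with finite input and output alphabets. Bob observes $Y$ and Eve observes $Z$. No degradedness is assumed. A rate $R$ is achievable if there are codes with lengths $r\to\infty$, uniform binary messages $M$, and rates tending to $R$, such that
\[
\Pr\{\hat M\ne M\}\to0,\qquad\tfrac1rI(M;Z_{1:r})\to0.
\]
The secrecy capacity $C^s$ is the supremum of the achievable rates. For a fixed coherence time, the channels of \cite{SKV} are obtained by treating a fading block as one symbol and appending the states to the outputs.

A \emph{prefix} $\mathcal P$ is a channel from $\{0,1\}^m$ to $\mathcal X^r$, where $m$ is a power of two. Feed it i.i.d.\ uniform vectors $V_1,V_2,\dots$, and transmit its outputs consecutively. Let $\bar H_B$ and $\bar H_E$ be the conditional entropy rates per bit of $V$, given Bob's and Eve's outputs respectively. Define
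\[
R(\mathcal P)=\frac mr(\bar H_E-\bar H_B)=\lim_{k\to\infty}\frac{I(V_{1:k};Y_{1:kr})-I(V_{1:k};Z_{1:kr})}{kr}.
\]

\textbf{Upper bound on secrecy capacity:}

\begin{lemma}\label{lem:upper}
For stationary fading, $C^s\le\sup_{\mathcal P}R(\mathcal P)$.
\end{lemma}

\begin{proof}
Take codes that achieve a rate $R$. Use the code of length $r$ as a prefix, padding its message with ignored bits. By Fano's inequality and secrecy,
\[
I(V_1;Y_{1:r})-I(V_1;Z_{1:r})\ge rR-o(r).
\]
Since the $V_i$ are independent, $I(V_{1:k};Y_{1:kr})\ge kI(V_1;Y_{1:r})$.

Represent Eve's output as $Z_t=F_t(X_t)$, where $F$ is a stationary process of random maps from $\mathcal X$ to $\mathcal Z$, independent of the input. This process is finite-valued. We have
\begin{align*}
I(V_{1:k};Z_{1:kr})-kI(V_1;Z_{1:r})
&\overset{(a)}{\le}kH(V_1,Z_{1:r})-H(V_{1:k},Z_{1:kr})\\
&\overset{(b)}{\le}kH(F_{1:r})-H(F_{1:kr}),
\end{align*}
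where
\begin{itemize}
\item[$(a)$] uses $H(Z_{1:kr})\le kH(Z_{1:r})$ and the independence of the $V_i$;
\item[$(b)$] is data processing, as each side is the divergence of a joint law from the product of its $k$ block marginals.
\end{itemize}
Hence $R(\mathcal P)\ge R-o(1)-\big[\frac1rH(F_{1:r})-\lim_k\frac1kH(F_{1:k})\big]$. The bracket vanishes as $r\to\infty$.
\end{proof}

\textbf{Lower bound on secrecy capacity:}

\begin{theorem}\label{thm:secrecy}
For totally ergodic fading, $C^s=\sup_{\mathcal P}R(\mathcal P)$. For every $\eta>0$, prefixed and chained polar codes attain rate at least $C^s-\eta$, normalized leakage at most $\eta$, and vanishing error probability, using $O(N\log N)$ operations per frame. No interleaver is needed if $\alpha_S(L)(\log L)^k\to0$ for every $k$.
\end{theorem}

\begin{proof}
Fix a prefix with $R(\mathcal P)>0$, and let $0<\epsilon<\bar H_E-\bar H_B$. By Remark~\ref{rem:vector}, Theorem~\ref{thm:code} applies to $V$ with the outputs of either receiver. We use case (a) under the condition on $\alpha_S$. Otherwise we use case (b) with a common $N_1$, and fix permutations that are good for both receivers.

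We obtain sets $\mathcal A$ and $\mathcal E$ with
\[
|\mathcal A|\ge N(1-\bar H_B-\epsilon),\qquad|\mathcal E|\le N(\bar H_E+\epsilon).
\]
With probability tending to one, Bob recovers $U$ when given $U_{\mathcal A^c}$, and Eve recovers $U$ when given $U_{\mathcal E}$. Fano's inequality then shows that $|\mathcal E|\ge N\bar H_E-o(N)$.

\textbf{Encoder:}

Let $\mathcal I=\mathcal A\cap\mathcal E$, $\mathcal F=\mathcal E\setminus\mathcal A$, and $\mathcal D=(\mathcal A\cup\mathcal E)^c$. Then
\begin{equation}
|\mathcal I|-|\mathcal D|=|\mathcal A|+|\mathcal E|-N\ge N(\bar H_E-\bar H_B-\epsilon)-o(N).\label{eq:rate}
\end{equation}
For large $N$, choose $\mathcal J\subseteq\mathcal I$ with $|\mathcal J|=|\mathcal D|$. Fix $B$, and let $\bm U=(U^{(1)},\dots,U^{(B)})$ be the uniform transform vectors of $B$ consecutive frames. Define
\[
M=\big(U^{(l)}_{\mathcal I\setminus\mathcal J}\big)_{l\le B},\qquad
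\Phi=\Big(\big(U^{(l)}_{\mathcal F}\big)_{l\le B},\ U^{(1)}_{\mathcal D},\ \big(U^{(l)}_{\mathcal J}\oplus U^{(l+1)}_{\mathcal D}\big)_{l<B}\Big).
\]
Together, $M$ and $\Phi$ consist of $B|\mathcal E|$ independent uniform bits. The vector $\Phi$ is public, and $M$ is the message. Alice draws $\bm U$ uniformly subject to these values, inverts the transform, and applies the prefix.

\textbf{Achievable Rate and Reliability:}

Bob knows $U^{(1)}_{\mathcal A^c}$ and decodes the first frame. This reveals $U^{(1)}_{\mathcal J}$ and hence $U^{(2)}_{\mathcal D}$, so he can proceed through all the frames. His error probability tends to zero for fixed $B$. By \eqref{eq:rate}, the rate is at least $R(\mathcal P)-m\epsilon/r-o(1)$.

\textbf{Security:}

Let $\bm Z$ denote all of Eve's outputs. If she were given $M$, $\Phi$, and $U^{(B)}_{\mathcal J}$, she would know $U^{(B)}_{\mathcal E}$ and could decode the last frame. This would reveal $U^{(B-1)}_{\mathcal J}$, and she could continue backwards. By Fano's inequality, $H(\bm U|M,\Phi,\bm Z)\le N+o(N)$. Therefore
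\begin{align*}
I(M;\bm Z|\Phi)&\le H(M,\Phi)-H(M,\Phi|\bm Z)\\
&=B|\mathcal E|-H(\bm U|\bm Z)+H(\bm U|M,\Phi,\bm Z)\\
&\le BN\epsilon+N+o(N),
\end{align*}
where we used $H(\bm U|\bm Z)\ge BN\bar H_E$.

By Markov's inequality, some value of $\Phi$ makes both the error probability and the leakage at most three times their averages. Fix this value. Taking $\epsilon$ small and $B$ large gives the stated codes, and a diagonal sequence shows that $R(\mathcal P)$ is achievable. Lemma~\ref{lem:upper} completes the proof.
\end{proof}

\begin{remark}
The achievability proof does not need finite output alphabets. Suppose that both receivers have the channel of Lemma~\ref{lem:gauss}, with the same fading law and stronger noise at Eve. We may then take $Z$ to be $Y$ plus independent noise. The converse bound $I(X_{1:r};Y_{1:r}|Z_{1:r})$ is concave in the input law and invariant under flipping input bits, so uniform inputs maximize it. Thus the codes above achieve the noncoherent BPSK secrecy capacity with no prefix and no interleaver.
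\end{remark}

\section{Conclusion}
\label{sec:conclusion}

Ar{\i}kan's transform reduces every stationary process to erasures. It goes on to polarize these erasures for all Bernoulli processes and all factors of $\alpha$-mixing processes, but not for all Kolmogorov processes. A weak decoupling condition turns polarization into reliable low-complexity codes. Shuffling the inner blocks of the hierarchical scheme removes the need for any assumption beyond total ergodicity, and this leads to the secrecy capacity with no instantaneous CSI at any terminal.

Two questions remain. Unbounded Doppler spectra, such as that of Jakes, are covered by Theorem~\ref{thm:polar} and Theorem~\ref{thm:code}(b), but we have not shown that the block error vanishes for them without an interleaver. We also do not have a necessary and sufficient dynamical condition for an individual process to polarize.

\begin{thebibliography}{99}

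\bibitem{Wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, 1975.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.

\bibitem{Arikan} E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.

\bibitem{MV} H.~Mahdavifar and A.~Vardy, ``Achieving the secrecy capacity of wiretap channels using polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011; arXiv:1007.3568.

\bibitem{SKV} H.~Si, O.~O. Koyluoglu, and S.~Vishwanath, ``Hierarchical polar coding for achieving secrecy over fading wiretap channels without any instantaneous CSI,'' arXiv preprint, Nov. 2015.

\bibitem{ST} E.~\c{S}a\c{s}o\u{g}lu and I.~Tal, ``Polar coding for processes with memory,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.

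\bibitem{Sasoglu} E.~\c{S}a\c{s}o\u{g}lu, ``Polarization in the presence of memory,'' in \emph{Proc. IEEE ISIT}, 2011.

\bibitem{Wang} R.~Wang, J.~Honda, H.~Yamamoto, R.~Liu, and Y.~Hou, ``Construction of polar codes for channels with memory,'' in \emph{Proc. IEEE ITW}, 2015.

\bibitem{ShuvalTal} B.~Shuval and I.~Tal, ``Fast polarization for processes with memory,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.

\bibitem{GNS} V.~Guruswami, P.~Nakkiran, and M.~Sudan, ``Algorithmic polarization for hidden Markov models,'' in \emph{Proc. ITCS}, 2019.

\bibitem{PKCR} H.~D. Pfister, N.~Kashyap, J.-F. Chamberland, and G.~Reeves, ``Reed--Muller codes achieve the symmetric capacity on finite-state channels,'' arXiv:2604.15295, 2026.

\bibitem{BL} M.~R. Bloch and J.~N. Laneman, ``Strong secrecy from channel resolvability,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1105.5419.

\bibitem{GrayOrnstein} R.~M. Gray and D.~S. Ornstein, ``Block coding for discrete stationary $\bar d$-continuous noisy channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.

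\bibitem{Feldman} J.~Feldman, ``New $K$-automorphisms and a problem of Kakutani,'' \emph{Israel J. Math.}, vol.~24, 1976.

\bibitem{Dumer} I.~Dumer, ``Recursive decoding and its performance for low-rate Reed--Muller codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.

\bibitem{Gacs} P.~G\'acs, ``Reliable computation with cellular automata,'' \emph{J. Comput. Syst. Sci.}, vol.~32, 1986.

\bibitem{SV} E.~\c{S}a\c{s}o\u{g}lu and A.~Vardy, ``A new polar coding scheme for strong security on wiretap channels,'' in \emph{Proc. IEEE ISIT}, 2013.

\bibitem{GB} T.~C. Gulcu and A.~Barg, ``Achieving secrecy capacity of the wiretap channel and broadcast channel with a confidential component,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.

\bibitem{WU} Y.-P. Wei and S.~Ulukus, ``Polar coding for the general wiretap channel with extensions to multiuser scenarios,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~34, 2016.

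\bibitem{GX} V.~Guruswami and P.~Xia, ``Polar codes: Speed of polarization and polynomial gap to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.

\bibitem{Ornstein} D.~S. Ornstein, ``An example of a Kolmogorov automorphism that is not a Bernoulli shift,'' \emph{Adv. Math.}, vol.~10, 1973.

\bibitem{Nelson} E.~Nelson, ``The free Markoff field,'' \emph{J. Funct. Anal.}, vol.~12, 1973.

\end{thebibliography}

\end{document}
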